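\documentclass[leqno,11pt]{amsart}
\usepackage[colorlinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newcommand{\G}{{\rm G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

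\title[Regularity and flexibility of deformed $\G_2$-instantons]{Regularity and flexibility of deformed $\G_2$-instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how deformed $\G_2$-instantons, also known as deformed Donaldson--Thomas connections, can degenerate. For any coclosed $\G_2$-structure we prove an $\varepsilon$-regularity theorem in terms of a H\"older norm of the connection. It follows that solutions with curvature bounded in $L^p$, $p>7$, subconverge smoothly off a closed null set. We then show that the mirror volume alone gives no regularity at all, which answers a question of Kawai. The mirror of Allard's theorem fails near every point of every manifold with a coclosed $\G_2$-structure. On a domain in $\R^7$, smooth solutions of bounded volume can converge to a smooth connection which solves the equation at no point, and there are volume-minimizing weak solutions whose curvature is unbounded on every open set.
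\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deformed $\G_2$-instantons were proposed by Lee and Leung \cite{LL} as mirror counterparts of associative and coassociative cycles, and one would like to count them. This requires knowing how a sequence of solutions can degenerate, which is the subject of this article.

\begin{definition}
Let $\varphi$ be a coclosed $\G_2$-structure on a $7$-manifold $X$, with dual $4$-form $\psi$. Let $A$ be a unitary connection on a Hermitian line bundle over $X$, and write its curvature as $F_A=iF$. We call $A$ a \emph{deformed $\G_2$-instanton} if
\begin{equation}\label{eq:dG2}
\cE(F):=F\wedge\psi-\tfrac16F^3=0.
\end{equation}
The \emph{mirror volume} of $A$ is the integral of
\[
v(F)=|e^F|=\big(1+|F|^2+|\tfrac12F^2|^2+|\tfrac16F^3|^2\big)^{1/2}.
\]
\end{definition}

The first non-trivial solutions were found by Lotay and Oliveira \cite{LO} on $3$-Sasakian manifolds. Further ones are given in \cite{Fow,Kaw2}, and the deformation theory is in \cite{KY1}. Kawai and Yamamoto \cite{KY2} showed that on a compact $\G_2$-manifold the solutions minimize the mirror volume, and that the minimum is topological.

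The situation thus resembles that of $\G_2$-instantons and of calibrated submanifolds. For both of these, compactness rests on a monotonicity formula and an $\varepsilon$-regularity theorem \cite{Nak,Tian,All}. Kawai \cite{Kaw1} proved monotonicity formulas for the mirror volume and left $\varepsilon$-regularity as an open problem \cite[Remark 1.7]{Kaw1}.

\subsection{Main results}
Let $\varphi_0$ be the standard $\G_2$-structure on $\R^7$ and let $B_r$ be the ball of radius $r$. Our first result is an $\varepsilon$-regularity theorem (Theorem \ref{thm:eps}). It assumes no bound on the curvature and no condition on the torsion beyond $d\psi=0$.

\begin{theorem}\label{thm:A}
Let $\alpha\in(0,1)$ and let $A_0$ be a deformed $\G_2$-instanton on $(\R^7,\varphi_0)$ with constant curvature. There is $\varepsilon>0$ such that, if $A$ is a deformed $\G_2$-instanton on $(B_1,\varphi)$ and
\[
\|\varphi-\varphi_0\|_{C^2(B_1)}+\|A-A_0\|_{C^{0,\alpha}(B_1)}\leq\varepsilon,
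\]
then every derivative of $F_A$ is bounded on $B_{1/4}$ in terms of $\alpha$, $A_0$ and $\varphi$ only.
\end{theorem}

From this we obtain a compactness theorem (Theorem \ref{thm:compact}). Weak solutions are defined in Definition \ref{dfn:weak}.

\begin{theorem}\label{thm:B}
Let $\varphi_k\to\varphi$ be smoothly converging coclosed $\G_2$-structures on a compact $7$-manifold $X$. Let $A_k$ be deformed $\G_2$-instantons for $\varphi_k$ on a fixed line bundle, with curvatures bounded in $L^p$ for some $p>7$. Then, up to gauge, a subsequence converges uniformly to a weak deformed $\G_2$-instanton $A$. The singular set of $A$ is closed and has measure zero, and the convergence is smooth outside it.
\end{theorem}

One would like to replace these hypotheses by a bound on the volume, since that is what topology provides. For a calibrated graph this is possible, by Allard's theorem. The mirror statement turns out to be false on every manifold (Corollary \ref{cor:curved}).

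\begin{theorem}\label{thm:C}
Let $\varphi$ be any coclosed $\G_2$-structure on $X^7$, let $x\in X$ and let $\varepsilon\in(0,1)$. For all small $r$ there is a smooth deformed $\G_2$-instanton on the geodesic ball $B_r(x)$ with
\[
\frac1{r^7}\int_{B_r(x)}\big(v(F)-1\big)\,\vol_\varphi<\varepsilon,
\]
but with $\sup|F|>1/\varepsilon$ on every ball of radius $\varepsilon r$ inside $B_r(x)$.
\end{theorem}

This applies, for instance, to metrics with holonomy $\G_2$ and to the nearly parallel structures studied in \cite{LO}. In flat space we can say much more (Propositions \ref{prop:limits} and \ref{prop:nowhere}).

\begin{theorem}\label{thm:D}
Let $D\subset\C^2$ be a ball and let $Y=\R^3\times D\subset(\R^7,\varphi_0)$. There are constant solutions $F_0$ of \eqref{eq:dG2}, arbitrarily close to $0$, for which the following hold on $Y$.
\begin{itemize}
\item For every closed positive $(1,1)$-current $T$ on $\C^2$, the current $F_0+T$ is a limit of smooth solutions with locally uniformly bounded volume. In particular, such a limit can be smooth and satisfy \eqref{eq:dG2} at no point.
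\item There are weak solutions, arbitrarily close to $F_0$ in $L^1_{\loc}$, which are essentially unbounded on every open set. They minimize the mirror volume and are $L^1_{\loc}$ limits of smooth solutions.
\end{itemize}
\end{theorem}

\begin{remark}
Singular solutions of related scalar equations are known \cite{Blo,NV,WY}, and they give singular solutions of \eqref{eq:dG2} by dimensional reduction. Those examples are smooth off a closed null set, so they are consistent with an $\varepsilon$-regularity theorem for the volume. Theorem \ref{thm:D} shows that even partial regularity fails.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:A} starts from a Caccioppoli inequality for a tilt, as in \cite{All,Ev,FH}. The usual next step needs either a height bound or control of the $L^2$ norm of the curvature, and the volume gives neither. We use a Newton iteration instead, which converges fast enough for any H\"older bound to suffice. When \eqref{eq:dG2} reduces to a scalar equation for a potential, Savin's theorem \cite{Sav} applies and needs less. The examples use the reduction to the complex Monge--Amp\`ere equation in \cite{JY}, and the idea behind them comes from the discontinuity of that operator, found by Cegrell and Lelong \cite{Ceg,Lel}.
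\end{remark}

\begin{remark}
We do not know the best exponent in Theorem \ref{thm:B}. Moreover, the examples are local, and their curvature concentrates on sets which reach the boundary. They rule out any local proof of partial regularity from a volume bound, but they do not decide whether it holds on compact manifolds for global reasons.
\end{remark}

\subsection{Summary}
Section \ref{sec:volume} contains the pointwise algebra of the mirror volume, and an improvement of Kawai's monotonicity formula in flat space. We prove $\varepsilon$-regularity in section \ref{sec:eps} and compactness in section \ref{sec:compact}. Section \ref{sec:MA} describes the solutions which come from the Monge--Amp\`ere equation, and the examples are constructed in section \ref{sec:examples}.

\section{The mirror volume}\label{sec:volume}

Write $\R^7=\R^3\times\C^2$, with $z_1=x_4+ix_5$ and $z_2=x_6+ix_7$. Let $\omega=dx_{45}+dx_{67}$ and $\Omega=dz_1\wedge dz_2$. Our conventions are those of \cite{KY2}:
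\begin{align*}
\varphi_0&=dx_{123}+dx_1\wedge\omega+dx_2\wedge\Re\Omega-dx_3\wedge\Im\Omega,\\
\psi_0&=\tfrac12\omega^2+dx_{23}\wedge\omega+dx_{31}\wedge\Re\Omega-dx_{12}\wedge\Im\Omega .
\end{align*}
We shall often use the expansion
\begin{equation}\label{eq:expand}
\cE(G+\delta)=\cE(G)+\delta\wedge\big(\psi-\tfrac12G^2\big)-\tfrac12G\wedge\delta^2-\tfrac16\delta^3 .
\end{equation}

\subsection{The calibration}
For a $\G_2$-structure $\varphi$ and a $2$-form $F$, define $N(F)$ by
\[
N(F)\,\vol_\varphi=\vol_\varphi-\tfrac12F^2\wedge\varphi .
\]
The mirror of the associator equality \cite[Theorem 5.1]{KY2} gives the pointwise inequality
\begin{equation}\label{eq:calib}
|N(F)|\leq v(F),\quad\text{with equality if and only if }\cE(F)=0 .
\end{equation}
Since $v\geq1$, the set $\{\cE=0\}$ splits into two closed pieces $\cD^s_\varphi=\{F: sN(F)=v(F)\}$, for $s=\pm1$. A smooth solution on a connected manifold has a constant \emph{sign} $s$.

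\begin{definition}\label{dfn:weak}
A \emph{weak solution} of \eqref{eq:dG2} is a $2$-form $F$ such that $F$ and $F^2$ are locally integrable and closed, and $F\in\cD^s_\varphi$ almost everywhere for a fixed $s$. A connection with curvature $iF$ is then a \emph{weak deformed $\G_2$-instanton}. Its \emph{singular set} is the complement of the largest open set on which $F$ is smooth.
\end{definition}

If $d\varphi=0$, a weak solution minimizes the mirror volume against smooth compactly supported perturbations $F+db$. This follows from \eqref{eq:calib}, because $(F+db)^2-F^2=d\big(b\wedge(2F+db)\big)$.

\subsection{The tilt}
From now on $|\cdot|$, $*$ and $d^*$ are Euclidean unless stated otherwise. We measure the size of a $2$-form $\delta$ by
\[
H(\delta)=|e^\delta|-1 .
\]
If $y=|e^\delta-1|$ then $|e^\delta|^2=1+y^2$, so $H(\delta)$ is comparable to $\min(y,y^2)$. Considering $y\leq1$ and $y\geq1$ separately, and using $e^{\delta+\beta}-1=e^\beta\wedge(e^\delta-1)+(e^\beta-1)$, we find
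\begin{gather}
|\delta|\leq C\big(H(\delta)^{1/2}+H(\delta)\big),\qquad |\delta^2|+|\delta^3|\leq CH(\delta),\label{eq:H1}\\
H(\delta+\beta)\leq C\big(H(\delta)+|\beta|^2\big)\quad\text{if }|\beta|\leq1.\label{eq:H2}
\end{gather}

The next result says that, on the set of solutions, $H$ is controlled by expressions which can be integrated by parts.

\begin{proposition}\label{prop:tilt}
Let $F_0\in\cD^s_{\varphi_0}$ and let $\Psi_0=\psi_0-\frac12F_0^2$.
\begin{enumerate}
\item[(a)] If $\xi$ and $b$ are $1$-forms with $\xi\wedge b\wedge\Psi_0=0$, then $\xi\wedge b=0$.
\item[(b)] There are a compact neighbourhood $\cU$ of $(\varphi_0,F_0)$ in $\Lambda^3\times\Lambda^2$, smooth maps $\mu:\cU\to\Lambda^3$ and $\nu:\cU\to\Lambda^1$, and a constant $C$ with the following property. If $(\varphi,G)\in\cU$, $F\in\cD^s_\varphi$ and $\delta=F-G$, then
\[
H(\delta)\leq C\Big(*(\mu\wedge\delta^2+\nu\wedge\delta^3)+|\cE(G)|^2+|\cE(G)|\,|\delta|\Big).
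\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\varphi,G)$ range over a small compact neighbourhood of $(\varphi_0,F_0)$. Using the metric of $\varphi$, define the \emph{tilt}
\[
\cT(F,G)=v(F)-\frac{\langle e^F,e^G\rangle}{v(G)} .
\]
For a vector $p$ and a unit vector $q$ we have $|p|-\langle p,q\rangle\geq\operatorname{dist}(p,\R q)^2/(2|p|)$. The linear map $e^G\wedge$ and its inverse are bounded, and this map sends $e^\delta$ to $e^F$ and $1$ to $e^G$. Hence, for some $c>0$,
\begin{equation}\label{eq:tilt1}
\cT(F,G)\geq c\,\frac{|e^\delta-1|^2}{|e^\delta|}\geq c\,H(\delta).
\end{equation}

Now let $F\in\cD^s_\varphi$. Then $\cT(F,G)=sN(G+\delta)-\langle e^G\wedge e^\delta,e^G\rangle/v(G)$, which is an affine function of $(\delta,\delta^2,\delta^3)$. Put $W=sN-v$. The derivative of $v$ at $G$ in the direction $\delta$ is $\langle e^G\wedge\delta,e^G\rangle/v(G)$, so
\begin{equation}\label{eq:tilt2}
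\cT(F,G)=W(G)+dW_G(\delta)+*(\mu\wedge\delta^2+\nu\wedge\delta^3),
\end{equation}
where $\mu$ and $\nu$ depend smoothly on $(\varphi,G)$. By \eqref{eq:calib} we have $W\leq0$, with equality on $\cD^s_\varphi$. Thus $W$ and $dW$ both vanish on $\cD^s_\varphi$.

For (a), let $\delta=\xi\wedge b$. Then $\delta^2=0$, so $\cE(F_0+t\delta)=0$ for all $t$ by \eqref{eq:expand}, and $F_0+\delta\in\cD^s_{\varphi_0}$ by continuity. Now \eqref{eq:tilt2} gives $\cT(F_0+\delta,F_0)=0$, and \eqref{eq:tilt1} gives $\delta=0$.

For (b), we claim that the derivative $\delta\mapsto\delta\wedge\Psi_0$ of $\cE$ at $F_0$ is onto $\Lambda^6$. If not, some $1$-form $\xi\neq0$ annihilates its image. Then $\xi\wedge\Psi_0=0$, which contradicts (a). By the implicit function theorem, after shrinking the neighbourhood, each $G$ lies within $C|\cE(G)|$ of $\cD^s_\varphi$. Taylor's theorem then gives $|W(G)|\leq C|\cE(G)|^2$ and $|dW_G|\leq C|\cE(G)|$. The result follows from \eqref{eq:tilt1} and \eqref{eq:tilt2}.
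\end{proof}

\begin{remark}
Part (a) expresses the ellipticity of \eqref{eq:dG2}. It also follows from \cite{KY1}, where $\pm\Psi_0$ is shown to be the $4$-form of a $\G_2$-structure.
\end{remark}

\subsection{Monotonicity}
The vanishing of $dW$ also gives a monotonicity formula with the same exponent as for Yang--Mills connections. The exponent obtained for $v-1$ in \cite[Theorem 1.5]{Kaw1} is $13/7$. We shall not use the formula, but it shows that the examples below are not caused by a lack of monotonicity.

\begin{proposition}
If $F$ is a smooth solution of sign $s$ on $(B_1,\varphi_0)$, then $r^{-3}\int_{B_r}(v(F)-s)$ is non-decreasing in $r$.
\end{proposition}

\begin{proof}
View $F$ as a skew matrix with eigenvalues $0,\pm i\lambda_1,\pm i\lambda_2,\pm i\lambda_3$, so that $v^2=\prod(1+\lambda_j^2)$. The tensor $M=v\,(1+F^{\mathsf T}F)^{-1}$ is divergence-free \cite[Theorems 1.3 and 1.5]{Kaw1}. The identity $dW_F(F)=0$ reads $v\sum\lambda_j^2/(1+\lambda_j^2)=2(v-s)$, so $\tr M=3v+4s$. Since $M\leq v$, the divergence theorem gives
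\[
\int_{B_r}(3v+4s)=r\int_{\partial B_r}M(\partial_r,\partial_r)\leq r\int_{\partial B_r}v .
\]
Subtracting $7s|B_r|$ from both sides gives $3\int_{B_r}(v-s)\leq r\int_{\partial B_r}(v-s)$.
\end{proof}

\section{\texorpdfstring{$\varepsilon$}{Epsilon}-regularity}\label{sec:eps}

In this section we fix $\alpha\in(0,1)$ and $F_0\in\cD^s_{\varphi_0}$, and let $a_0=\frac12\,x\lrcorner F_0$, so that $da_0=F_0$ and $d^*a_0=0$. Constants depend only on $\alpha$ and $F_0$. We let $\varphi$ be a coclosed $\G_2$-structure on $B_1$ which is $C^2$-close to $\varphi_0$. We also let $a$ be a $1$-form with $\|a-a_0\|_{C^{0,\alpha}(B_1)}\leq1$, such that $F=da$ is a weak solution lying in $L^6(B_1)$. No estimate will depend on the $L^6$ norm, which only serves to justify integration by parts and the use of linear theory.

\subsection{Integral estimates}

\begin{lemma}\label{lem:volume}
We have $\int_{B_{7/8}}v(F)\leq C$.
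\end{lemma}

\begin{proof}
Let $V(\rho)=\int_{B_\rho}v(F)\vol_\varphi$ and let $\frac78\leq\rho<R\leq\frac{15}{16}$. Take a cut-off $\zeta$ supported in $B_R$, equal to $1$ on $B_\rho$, with $|d\zeta|\leq C/(R-\rho)$. Let $a_\sigma$ be the mollification of $a$ at a scale $\sigma<\frac1{16}$, and let $F_\sigma=da_\sigma$. On $B_R$ we have $|a-a_\sigma|\leq C\sigma^\alpha$ and $|F_\sigma|\leq C/\sigma$, and
\[
F^2=F_\sigma^2+d\big((a-a_\sigma)\wedge(F+F_\sigma)\big).
\]
We insert this in $\int\zeta v(F)\vol_\varphi=|\int\zeta N(F)\vol_\varphi|$ and integrate by parts. Since $|F|\leq Cv(F)$, we get
\[
V(\rho)\leq\frac C{\sigma^2}+\frac{C\sigma^\alpha}{R-\rho}\Big(V(R)+\frac1\sigma\Big).
\]
Choosing $\sigma^\alpha$ to be a small fixed multiple of $R-\rho$ gives $V(\rho)\leq\frac12V(R)+C(R-\rho)^{-2/\alpha}$. The iteration lemma \cite[Chapter V, Lemma 3.1]{Gia} now bounds $V(\frac78)$.
\end{proof}

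\begin{lemma}\label{lem:cacc}
Suppose that $F$ has sign $s$, and let $\rho<R\leq1$. Let $\tilde a$ satisfy $\|\tilde a-a_0\|_{C^2(B_R)}\leq1$, put $G=d\tilde a$, and suppose that $(\varphi,G)$ takes values in $\cU$. Then $b=a-\tilde a$ and $\delta=db$ satisfy
\[
\int_{B_\rho}H(\delta)\leq\frac C{R-\rho}\int_{B_R}|b|\big(|\delta|+|\delta^2|\big)+C\int_{B_R}\big(|\cE(G)|^2+|\cE(G)|\,|\delta|\big).
\]
\end{lemma}

\begin{proof}
Multiply the inequality in Proposition \ref{prop:tilt}(b) by a cut-off $\zeta$ as above. Then integrate by parts, using $\delta^2=d(b\wedge\delta)$ and $\delta^3=d(b\wedge\delta^2)$. The forms $\mu(\varphi,G)$ and $\nu(\varphi,G)$ are bounded in $C^1$.
\end{proof}

\subsection{The linearized equation}
For a $4$-form $\Psi$, consider the operator on pairs consisting of a $1$-form and a function given by
\[
P_\Psi(h,f)=\big(*(dh\wedge\Psi)+df,\ d^*h\big).
\]
The operator $P_{\Psi_0}$ is elliptic. Indeed, $*(\xi\wedge h\wedge\Psi_0)$ is orthogonal to $\xi$, so an element of the kernel of the symbol has $f=0$, and then $h=0$ by Proposition \ref{prop:tilt}(a). We regard $B_1$ as a subset of the torus $\mathbb T=\R^7/4\Z^7$.

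\begin{lemma}\label{lem:linear}
Let $\Psi$ be sufficiently close to $\Psi_0$ in $C^1(\mathbb T)$. For each $Q\in L^2(\mathbb T)$ there is $z\in W^{1,2}(\mathbb T)$ with $P_\Psi z=Q$ on $B_1$ and $\|z\|_{L^1}\leq C\|Q\|_{L^1}$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the mean value on $\mathbb T$. Fix a smooth function $\varrho$ of mean $1$ which vanishes on $B_1$, and put $L_\Psi=P_\Psi+\varrho\Pi$. For $1<q<\infty$, both $P_{\Psi_0}$ and its formal adjoint are isomorphisms $W^{1,q}\to L^q$ between the spaces of sections of mean zero. Treating the mean separately, we see that $L_{\Psi_0}$ and $L^*_{\Psi_0}$ are isomorphisms $W^{1,q}\to L^q$. For $\Psi$ near $\Psi_0$, the operators $L_\Psi:W^{1,2}\to L^2$ and $L_\Psi^*:W^{1,8}\to L^8$ therefore have uniformly bounded inverses.

Let $z=L_\Psi^{-1}Q$. Since $W^{1,8}\subset C^0$, every bounded $\theta$ satisfies
\[
\langle z,\theta\rangle_{L^2}=\langle Q,(L_\Psi^*)^{-1}\theta\rangle_{L^2}\leq C\|Q\|_{L^1}\|\theta\|_{L^\infty}.\qedhere
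\]
\end{proof}

\subsection{The iteration}
Choose $\eta\in(0,1)$ so small that the following holds whenever $\|\varphi-\varphi_0\|_{C^2}\leq\eta$, $r\in[\frac12,1]$ and $\|\tilde a-a_0\|_{C^{2,\alpha}(B_r)}\leq\eta$. The pair $(\varphi,d\tilde a)$ takes values in $\cU$, and $\psi-\frac12(d\tilde a)^2$ extends from $B_r$ to a form on $\mathbb T$ to which Lemma \ref{lem:linear} applies. We measure how well $\tilde a$ approximates $a$ by
\[
\tau(\tilde a,r)=\|a-\tilde a\|_{L^1(B_r)}+\|H(F-d\tilde a)\|_{L^1(B_r)}^{1/2}+\|\cE(d\tilde a)\|_{C^{1,\alpha}(B_r)} .
\]

\begin{lemma}\label{lem:step}
There are constants $C_0,\ell\geq1$ and $\gamma>0$ with the following property. Suppose that $\|\varphi-\varphi_0\|_{C^2}\leq\eta$, that $F$ has sign $s$, and that $d^*a=0$ on $B_{7/8}$. Let $\frac12\leq r-2w<r\leq\frac34$, and let $\tilde a$ satisfy
\[
d^*\tilde a=0,\qquad\|\tilde a-a_0\|_{C^{2,\alpha}(B_r)}\leq\tfrac12\eta,\qquad C_0w^{-\ell}\tau\leq\tfrac12\eta,
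\]
where $\tau=\tau(\tilde a,r)$. Then there is a $1$-form $h$ with $d^*h=0$ such that
\[
\|h\|_{C^{2,\alpha}(B_{r-2w})}\leq C_0w^{-\ell}\tau\qquad\text{and}\qquad\tau(\tilde a+h,r-2w)\leq C_0w^{-\ell}\tau^{1+\gamma}.
\]
\end{lemma}

\begin{proof}
We write $\lesssim$ for an inequality up to a constant times a fixed negative power of $w$, and we choose $C_0$ and $\ell$ at the end. Put $G=d\tilde a$, $b=a-\tilde a$, $\delta=db$ and $\Psi=\psi-\frac12G^2$. Note that $b\in W^{1,6}(B_r)$, by the ellipticity of $d+d^*$. By \eqref{eq:expand},
\[
P_\Psi(b,0)=\big(*Q-*\cE(G),\,0\big),\qquad\text{where }Q=\tfrac12G\wedge\delta^2+\tfrac16\delta^3 .
\]
We have $Q\in L^2(B_r)$, and $\|Q\|_{L^1(B_r)}\leq C\tau^2$ by \eqref{eq:H1}. Extend $Q$ by zero. Lemma \ref{lem:linear} gives $z$ with $P_\Psi z=(*Q,0)$ on $B_r$ and $\|z\|_{L^1}\leq C\tau^2$. Define $(h,f)=(b,0)-z$, so that on $B_r$
\begin{equation}\label{eq:hf}
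dh\wedge\Psi+\cE(G)=-*df,\qquad d^*h=0 .
\end{equation}
The coefficients and the inhomogeneous term of this elliptic system lie in $C^{1,\alpha}$, and $\|(h,f)\|_{L^1(B_r)}\leq C\tau$. The interior Schauder estimates \cite[Chapter 6]{Mor} give
\begin{equation}\label{eq:h}
\|h\|_{C^{2,\alpha}(B_{r-w})}\lesssim\tau .
\end{equation}

Put $\tilde a'=\tilde a+h$, $G'=d\tilde a'$, $b'=a-\tilde a'$ and $\delta'=db'$. The hypothesis on $\tau$ ensures that $\|\tilde a'-a_0\|_{C^{2,\alpha}(B_{r-w})}\leq\eta$. We estimate the three terms of $\tau(\tilde a',r-2w)$ in turn.

First, $z=(b',-f)$, so
\begin{equation}\label{eq:b1}
\|b'\|_{L^1(B_r)}+\|f\|_{L^1(B_r)}\leq C\tau^2 .
\end{equation}

Second, since $d\psi=0$, the left-hand side of the first equation in \eqref{eq:hf} is closed. Thus $f$ is harmonic, and $\|df\|_{C^{1,\alpha}(B_{r-w})}\lesssim\tau^2$ by \eqref{eq:b1}. By \eqref{eq:expand} and \eqref{eq:hf} we have $\cE(G')=-*df-\frac12G\wedge(dh)^2-\frac16(dh)^3$, and so
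\begin{equation}\label{eq:E1}
\|\cE(G')\|_{C^{1,\alpha}(B_{r-w})}\lesssim\tau^2 .
\end{equation}

Third, we use the H\"older bound on $a$. It shows that $b'$ is bounded in $C^{0,\alpha}(B_{r-w})$. Interpolating with \eqref{eq:b1}, and setting $\kappa=\alpha/(7+\alpha)$, we obtain on $B_{r-w}$
\[
\|b'\|_{L^\infty}\leq C\tau^{2\kappa},\qquad\|b'\|_{L^2}\leq C\tau^{1+\kappa}.
\]
By \eqref{eq:H2} and \eqref{eq:h} we also have $\|H(\delta')\|_{L^1(B_{r-w})}\lesssim\tau^2$. Hence \eqref{eq:H1} gives, with all norms taken on $B_{r-w}$,
\[
\int_{B_{r-w}}|b'|\big(|\delta'|+|\delta'^2|\big)\leq C\|b'\|_{L^2}\|H(\delta')\|_{L^1}^{1/2}+C\|b'\|_{L^\infty}\|H(\delta')\|_{L^1}\lesssim\tau^{2+\kappa}.
\]
Similarly, \eqref{eq:E1} gives $\int_{B_{r-w}}(|\cE(G')|^2+|\cE(G')||\delta'|)\lesssim\tau^3$. Lemma \ref{lem:cacc} now yields $\|H(\delta')\|_{L^1(B_{r-2w})}\lesssim\tau^{2+\kappa}$. The result follows with $\gamma=\kappa/2$.
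\end{proof}

We can now prove Theorem \ref{thm:A}, in a form which allows weak solutions.

\begin{theorem}\label{thm:eps}
There are $\varepsilon_0,C>0$, depending only on $\alpha$ and $F_0$, with the following property. Let $\varphi$ be a coclosed $\G_2$-structure on $B_1$, and let $F=da\in L^6(B_1)$ be a weak solution with
\[
\varepsilon:=\|\varphi-\varphi_0\|_{C^2(B_1)}+\|a-a_0\|_{C^{0,\alpha}(B_1)}\leq\varepsilon_0 .
\]
Then $F$ is smooth on $B_{1/2}$ and $\|F-F_0\|_{C^1(B_{1/2})}\leq C\varepsilon^{1/2}$. Moreover, $\|F\|_{C^k(B_{1/4})}$ is bounded in terms of $k$, $\alpha$, $F_0$ and $\|\varphi\|_{C^{k+1}(B_1)}$.
\end{theorem}

\begin{proof}
We first fix the gauge. Let $\zeta_0$ be a cut-off supported in $B_1$ and equal to $1$ on $B_{7/8}$. Solve $d^*dg=d^*(\zeta_0(a-a_0))$ on $\mathbb T$, and replace $a$ by $a-dg$. By the Schauder estimates we still have $\|a-a_0\|_{C^{0,\alpha}}\leq C\varepsilon$, and now $d^*a=0$ on $B_{7/8}$.

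Next we check the sign. Fix a cut-off $\zeta\geq0$, $\zeta\not\equiv0$, supported in $B_{7/8}$. Since $F^2-F_0^2=d((a-a_0)\wedge(F+F_0))$, Lemma \ref{lem:volume} shows that $\int\zeta(N(F)-N(F_0))\vol_\varphi=O(\varepsilon)$. As $|N(F)|\geq1$ and $sN(F_0)\geq1-C\varepsilon$, the sign of $F$ is $s$.

We have $\cE(F_0)=F_0\wedge(\psi-\psi_0)=O(\varepsilon)$ in $C^{1,\alpha}$. Lemmas \ref{lem:volume} and \ref{lem:cacc}, with $\tilde a=a_0$, therefore give $\int_{B_{3/4}}H(F-F_0)\leq C\varepsilon$. Hence $\tau_0:=\tau(a_0,\frac34)\leq C\varepsilon^{1/2}$.

Put $w_n=2^{-n-4}$, $r_0=\frac34$ and $r_{n+1}=r_n-2w_n$, so that $r_n\to\frac12$. Choose $K$ with $C_0w_n^{-\ell}\leq K^{n+1}$ for all $n$, and let $J=\max(2K,K^{1/\gamma})$. We take $\varepsilon_0$ so small that $KJ\tau_0^\gamma\leq1$ and $2K\tau_0\leq\frac12\eta$. Starting from $\tilde a_0=a_0$, we use Lemma \ref{lem:step} to define $\tilde a_{n+1}=\tilde a_n+h_n$ on $B_{r_{n+1}}$. We claim that $\tau_n=\tau(\tilde a_n,r_n)$ satisfies $\tau_n\leq J^{-n}\tau_0$.

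Suppose this holds up to $n$. Then $\|h_j\|_{C^{2,\alpha}}\leq K^{j+1}\tau_j\leq2^{-j}K\tau_0$ for $j<n$, and $K^{n+1}\tau_n\leq\frac12\eta$. So the hypotheses of Lemma \ref{lem:step} hold at step $n$, and
\[
\tau_{n+1}\leq K^{n+1}J^{-n\gamma}\tau_0^\gamma\cdot J^{-n}\tau_0\leq J^{-n-1}\tau_0 .
\]
This proves the claim.

It follows that $\tilde a_n$ converges in $C^{2,\alpha}(B_{1/2})$, and the limit is $a$ because $\tau_n\to0$. Thus $\|a-a_0\|_{C^{2,\alpha}(B_{1/2})}\leq2K\tau_0\leq C\varepsilon^{1/2}$. Finally, differentiating \eqref{eq:dG2} gives the elliptic system
\[
P_{\psi-F^2/2}(\partial_ja,0)=\big(-*(F\wedge\partial_j\psi),\,0\big),
\]
and smoothness and the higher estimates follow by Schauder theory.
\end{proof}

In particular, the mirror of Allard's theorem is true once a H\"older bound is imposed.

\begin{corollary}\label{cor:allard}
Given $\alpha\in(0,1)$ and $\Lambda>0$ there is $\varepsilon>0$ with the following property. Let $F=da$ be a smooth solution on $(B_1,\varphi)$ with $\|\varphi-\varphi_0\|_{C^2}\leq\varepsilon$, $\|a\|_{C^{0,\alpha}}\leq\Lambda$ and $\int_{B_1}(v(F)-1)\leq\varepsilon$. Then $|F|\leq1$ on $B_{1/2}$.
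\end{corollary}

\begin{proof}
Suppose not, and take counterexamples $a_k$ with $\varepsilon\to0$. Then $da_k\to0$ in $L^1$ by \eqref{eq:H1}, and a subsequence of the $a_k$ converges in $C^{0,\alpha/2}$ to a closed form $a_\infty$. Apply Theorem \ref{thm:eps}, with exponent $\alpha/2$ and $F_0=0$, to $a_k-a_\infty$ on the balls $B_r$, $r<1$. After rescaling, this gives $da_k\to0$ uniformly on $B_{1/2}$, which is a contradiction.
\end{proof}

\section{Compactness}\label{sec:compact}

To apply Theorem \ref{thm:eps} on a manifold, we choose coordinates centred at a point $x$ in which $\varphi(x)=\varphi_0$. With $\lambda_r(y)=ry$, we put
\begin{equation}\label{eq:scale}
\varphi^{(r)}=r^{-3}\lambda_r^*\varphi,\qquad F^{(r)}=r^{-2}\lambda_r^*F .
\end{equation}
This rescaling preserves \eqref{eq:dG2}, as well as the pointwise values of $|F|$, $N$ and $v$. Moreover, $\varphi^{(r)}\to\varphi_0$ smoothly as $r\to0$.

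\begin{theorem}\label{thm:compact}
Let $\varphi_k\to\varphi$ in $C^\infty_{\loc}$ be coclosed $\G_2$-structures on a connected $7$-manifold $X$. Let $F_k$ be weak solutions for $\varphi_k$ which are bounded in $L^p_{\loc}$, where $p>7$. Then a subsequence converges weakly to a weak solution $F\in L^p_{\loc}$ for $\varphi$. The singular set $S$ of $F$ has measure zero, and $F_k\to F$ in $C^\infty_{\loc}(X\setminus S)$.
\end{theorem}

\begin{proof}
We may assume that $F_k\rightharpoonup F$ in $L^p_{\loc}$ and that all the $F_k$ have the same sign $s$. Fix $\alpha\in(0,1-7/p)$. There is a bounded linear operator $I$, from closed $2$-forms in $L^p(B_1)$ to $1$-forms in $W^{1,p}(B_1)$, with $dI=\mathrm{id}$ \cite{CM}. As a map into $C^{0,\alpha}(B_1)$ it is compact.

In a coordinate ball we thus have $IF_k\to IF$ uniformly. Since $F_k^j=d(IF_k\wedge F_k^{j-1})$, it follows by induction that $F_k^j\rightharpoonup F^j$ in $L^{p/j}$ for $j=2,3$. Hence $\cE(F)=0$ and $sN(F)\geq1$ almost everywhere, so $F$ is a weak solution.

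Let $x$ be an $L^p$ Lebesgue point of $F$ at which $F_0=F(x)$ lies in $\cD^s_\varphi$. Almost every point is of this kind, and so is every point outside $S$. By the compactness of $I$,
\[
\lim_{k\to\infty}\big\|I(F_k^{(r)}-F_0)\big\|_{C^{0,\alpha}(B_1)}=\big\|I(F^{(r)}-F_0)\big\|_{C^{0,\alpha}(B_1)}\leq C\|F^{(r)}-F_0\|_{L^p(B_1)},
\]
and the right-hand side tends to $0$ with $r$. So we may fix $r$ such that, for all large $k$, Theorem \ref{thm:eps} applies to $\varphi_k^{(r)}$ and $a=a_0+I(F_k^{(r)}-F_0)$. All derivatives of $F_k$ are then uniformly bounded near $x$. Therefore $x\notin S$, and $F_k\to F$ smoothly near $x$.
\end{proof}

Theorem \ref{thm:B} follows. Indeed, on a compact manifold we may write $A_k=A_1+ia_k$, after gauge transformations, with $a_k$ coclosed and with bounded harmonic part. Then $a_k$ is bounded in $W^{1,p}$, so a subsequence converges uniformly. The convergence is smooth off $S$ by the ellipticity of $d+d^*$.

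\begin{remark}
In Theorem \ref{thm:compact} we have $F_k\to F$ almost everywhere, so $v(F_k)\to v(F)$ in $L^1_{\loc}$. No volume bubbles off.
\end{remark}

Taking a constant sequence gives partial regularity.

\begin{corollary}\label{cor:partial}
A weak solution in $L^p_{\loc}$, $p>7$, is smooth off a closed null set. A continuous weak solution is smooth everywhere.
\end{corollary}

\begin{remark}
The singular set can be non-empty. The Lawson--Osserman cone is a Lipschitz coassociative graph over $\R^4$ \cite{HL}. Its Fourier--Mukai transform \cite{LL} is a bounded weak solution which is singular along a $3$-plane.
\end{remark}

\begin{corollary}
For any coclosed $\G_2$-structure on a compact $7$-manifold and any $\alpha\in(0,1)$, the $C^{0,\alpha}$ and $C^\infty$ topologies on the moduli space of deformed $\G_2$-instantons agree.
\end{corollary}

\begin{proof}
Suppose that $A_k\to A$ in $C^{0,\alpha}$, where all are smooth solutions, and let $x\in X$. In a suitable gauge near $x$, the rescaling of $A$ as in \eqref{eq:scale} differs from a constant curvature solution by $O(r)$ in $C^1(B_1)$. Fixing $r$ small, Theorem \ref{thm:eps} applies to the rescaling of $A_k$ for large $k$. So the curvatures converge smoothly, and hence so do the connections in Coulomb gauge.
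\end{proof}

\section{The complex Monge--Amp\`ere equation}\label{sec:MA}

In this section we describe a family of solutions on $Y=\R^3\times D$, where $D\subset\C^2$ is the ball of radius $2$. They are pulled back from deformed Hermitian-Yang--Mills connections, as in \cite[\S3]{LO}.

Fix $m>0$ and put $c=1+m^2$. For a closed real $(1,1)$-form $\chi$ on $D$, let
\[
F_\chi=\chi-m\omega-m^{-1}dx_{23}.
\]
Since $\chi\wedge\Omega=0$, a direct computation gives
\begin{equation}\label{eq:reduce}
\cE(F_\chi)=\tfrac1{2m}\,dx_{23}\wedge(\chi^2-c\,\omega^2).
\end{equation}
Suppose that $\chi>0$ and $\chi^2=c\,\omega^2$. Then $F_\chi^2$ and $F_\chi^3$ are affine functions of $\chi$. Writing $\tr\chi=\langle\chi,\omega\rangle\geq2\sqrt c>2m$, we find
\begin{equation}\label{eq:vchi}
v(F_\chi)=N(F_\chi)=c\,\big(m^{-1}\tr\chi-2\big).
\end{equation}
The constant solution given by $\chi=\sqrt c\,\omega$ is
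\[
F^m=(\sqrt{1+m^2}-m)\,\omega-m^{-1}dx_{23},
\]
and it tends to $0$ as $m\to\infty$. Here $m$ is a label and not a power.

\begin{definition}
For a function $u$ on $D$, let $\chi_u=\frac i2\partial\bar\partial u$. We let $\cS_m$ be the set of strictly plurisubharmonic $u\in C^\infty(\overline D)$ with $\det(u_{j\bar k})=c$, that is, with $\chi_u^2=c\,\omega^2$.
\end{definition}

We need two standard facts from \cite{CKNS}. First, every smooth function on $\partial D$ is the boundary value of a unique element of $\cS_m$. Second, we have the comparison principle. Let $u,w\in C^2(U)\cap C^0(\overline U)$ be plurisubharmonic on a bounded open set $U$, with $\det(u_{j\bar k})\geq\det(w_{j\bar k})$. If $u\leq w$ on $\partial U$, then $u\leq w$ on $U$.

\begin{lemma}\label{lem:strong}
If $u_k,h\in\cS_m$ and $u_k\to h$ in $L^1(D)$, then $\chi_{u_k}\to\chi_h$ in $L^1_{\loc}(D)$.
\end{lemma}

\begin{proof}
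The eigenvalues of $\chi_{u_k}$ with respect to $\chi_h$ have the form $\lambda,\lambda^{-1}$. Let $t_k=\lambda+\lambda^{-1}-2\geq0$. For any cut-off $\zeta$,
\[
\int\zeta\,t_k\,\chi_h^2=2\int\zeta\,(\chi_{u_k}-\chi_h)\wedge\chi_h=2\int(u_k-h)\,\chi_\zeta\wedge\chi_h\longrightarrow0 .
\]
Since $|\chi_{u_k}-\chi_h|\leq C(t_k+t_k^{1/2})$, the result follows.
\end{proof}

\section{Examples}\label{sec:examples}

We now prove Theorems \ref{thm:C} and \ref{thm:D}. All the examples come from one observation: a smooth solution can be made to carry any amount of curvature along any complex curve in $D$, while staying almost unchanged elsewhere.

\subsection{Concentration along curves}

\begin{lemma}\label{lem:well}
Let $h\in\cS_m$, let $f\not\equiv0$ be an entire function on $\C^2$, and let $t>0$. Put $g_\rho=t\log(|f|^2+\rho^2)$ for $0\leq\rho\leq1$. For $\rho>0$, let $u_\rho\in\cS_m$ have boundary values $h+g_\rho$. Then $u_\rho\to h+g_0$ in $L^1(D)$ as $\rho\to0$.
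\end{lemma}

\begin{proof}
Let $M=\max_{\overline D}h$ and $K=\max_{\overline D}g_0$. For $\rho>0$ the function $g_\rho$ is smooth and plurisubharmonic. Its complex Hessian has rank at most $1$, since it is pulled back from $\C$. The comparison principle thus gives
\begin{equation}\label{eq:sandwich}
h+g_\rho\leq u_\rho\leq M+g_\rho .
\end{equation}

Fix $z\in D$ with $f(z)\neq0$, and fix $\delta>0$. Choose $\sigma\in(0,|f(z)|)$ so small that $\delta(K-t\log\sigma^2)\geq M-\min h$. On $U=D\cap\{|f|>\sigma\}$, consider
\[
w=h+g_0+\delta(K-g_0)+t\log(1+\rho^2/\sigma^2).
\]
As $g_0$ is pluriharmonic on $U$, the function $w$ has the same complex Hessian as $h$. On $\overline U$ we have $g_\rho\leq g_0+t\log(1+\rho^2/\sigma^2)$. It follows that $u_\rho=h+g_\rho\leq w$ on $\partial U\cap\partial D$. On the rest of $\partial U$ we have $|f|=\sigma$, and there $u_\rho\leq M+g_\rho\leq w$ by \eqref{eq:sandwich} and the choice of $\sigma$. Hence $u_\rho\leq w$ on $U$.

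Letting $\rho\to0$ and then $\delta\to0$ gives $\limsup u_\rho(z)\leq h(z)+g_0(z)$. Together with \eqref{eq:sandwich}, this shows that $u_\rho\to h+g_0$ almost everywhere. The convergence is dominated, since $h+g_0\leq u_\rho\leq M+g_1$.
\end{proof}

\subsection{Weak limits}
By \cite[Theorem 15.1.6]{Hor}, every plurisubharmonic function $g\not\equiv-\infty$ on $\C^2$ is an $L^1_{\loc}$ limit of functions $n^{-1}\log|f|$, with $f$ entire and $n$ a positive integer. This leads to the first half of Theorem \ref{thm:D}.

\begin{proposition}\label{prop:limits}
Let $T$ be a closed positive $(1,1)$-current on $\C^2$. There are smooth solutions $F_k$ on $Y$, with locally uniformly bounded volume, which converge to $F^m+T$ as currents. If $T=t\omega$ with $t>0$, the limit satisfies \eqref{eq:dG2} at no point.
\end{proposition}

\begin{proof}
Write $T=\chi_g$ with $g$ plurisubharmonic, and let $h=\sqrt c\,|z|^2$. By the approximation theorem just quoted, Lemma \ref{lem:well} and a diagonal argument, there are $u_k\in\cS_m$ with $u_k\to h+g$ in $L^1(D)$. The forms $F_k=F_{\chi_{u_k}}$ are solutions by \eqref{eq:reduce}, and they converge to $F^m+T$. By \eqref{eq:vchi}, the positive functions $v(F_k)$ converge as distributions, so their integrals are locally uniformly bounded. The last claim follows from \eqref{eq:reduce}, since $(\sqrt c+t)^2\neq c$.
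\end{proof}

\begin{remark}
For $T=t\omega$, the weak limit of $v(F_k)$ grows linearly in $t$ by \eqref{eq:vchi}, whereas $v(F^m+t\omega)\geq t^2$. So the mirror volume is not lower semicontinuous, even along smooth minimizers. The area of graphs, in contrast, is lower semicontinuous \cite{AD}.
\end{remark}

\subsection{Nowhere regular minimizers}
Let $\cX_m$ be the closure of $\{\chi_u:u\in\cS_m\}$ in $L^1_{\loc}(D)$. This is a complete metric space. Every $\chi\in\cX_m$ is closed and satisfies $\chi>0$ and $\chi^2=c\,\omega^2$ almost everywhere. As $e^{F_\chi}$ is affine in $\chi$, it depends continuously on $\chi\in\cX_m$ in $L^1_{\loc}$. Hence $F_\chi$ is a weak solution, and so it minimizes the mirror volume. The next result completes the proof of Theorem \ref{thm:D}.

\begin{proposition}\label{prop:nowhere}
The set of $\chi\in\cX_m$ which are essentially unbounded on every open subset of $D$ is residual, and in particular dense.
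\end{proposition}

\begin{proof}
For a ball $U\Subset D$ and an integer $n$, the set
\[
\mathcal Z=\{\chi\in\cX_m:|\chi|\leq n\text{ almost everywhere on }U\}
\]
is closed. By Baire's theorem it suffices to show that $\mathcal Z$ has empty interior.

If not, its interior contains $\chi_h$ for some $h\in\cS_m$. By Lemma \ref{lem:strong} there is then $\epsilon>0$ such that $\chi_u\in\mathcal Z$ whenever $u\in\cS_m$ and $\|u-h\|_{L^1}<\epsilon$. Let $f$ be a non-constant affine function which vanishes somewhere in $U$. Choose $t>0$ so that $g_0=t\log|f|^2$ has $\|g_0\|_{L^1(D)}<\epsilon$. The solutions of Lemma \ref{lem:well} then have $\chi_{u_\rho}\in\mathcal Z$ for small $\rho$, so their limit $\chi_h+\chi_{g_0}$ is bounded on $U$. This is impossible, since $\chi_{g_0}$ is a non-zero multiple of the current of integration over $\{f=0\}$.
\end{proof}

\begin{corollary}\label{cor:flat}
Given $\varepsilon\in(0,1)$, there are $m>0$ and $u\in\cS_m$ such that $F=F_{\chi_u}$ satisfies $\int_{B_1}(v(F)-1)<\varepsilon$, and $\sup|F|>1/\varepsilon$ on every ball of radius $\varepsilon$ inside $B_1\subset\R^7$.
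\end{corollary}

\begin{proof}
Choose $m$ with $\int_{B_1}(v(F^m)-1)<\varepsilon$. By Proposition \ref{prop:nowhere}, the same inequality holds for some $F_\chi$, $\chi\in\cX_m$, which is essentially unbounded on every open set. Take $u_k\in\cS_m$ with $\chi_{u_k}\to\chi$. The volumes converge, and $\sup_U|\chi_{u_k}|\to\infty$ for each open $U\subset D$. There are finitely many open sets $U$ such that the projection to $\C^2$ of any ball of radius $\varepsilon$ in $B_1$ contains one of them. So $u=u_k$ works for large $k$.
\end{proof}

\subsection{Arbitrary coclosed \texorpdfstring{$\G_2$}{G2}-structures}
It remains to move these examples to a curved manifold. Fix $\alpha\in(0,1)$.

\begin{lemma}\label{lem:perturb}
Let $u\in\cS_m$ and $\hat F=F_{\chi_u}$. For every coclosed $\G_2$-structure $\varphi$ on $\overline B_1$ which is sufficiently $C^2$-close to $\varphi_0$, there is a smooth solution $F$ on $(B_1,\varphi)$. It can be chosen so that $F\to\hat F$ in $C^1(\overline B_1)$ as $\varphi\to\varphi_0$.
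\end{lemma}

\begin{proof}
Write $\chi=\chi_u$. The linearization of $\cE$ at $\hat F$ is $\delta\mapsto\delta\wedge\Psi$, where
\[
\Psi=\psi_0-\tfrac12\hat F^2=\Theta+m^{-1}dx_{23}\wedge\chi+dx_{31}\wedge\Re\Omega-dx_{12}\wedge\Im\Omega,
\]
and $\Theta=m(\frac12\tr\chi-m)\,\omega^2$ is a positive $4$-form on $D$. For any positive $\Theta$ and $\chi$, this expression is pointwise equivalent to $\psi_0$: use $\mathrm{SL}(2,\C)$ to make $\chi$ a multiple of $\omega$, and then rescale the coordinates.

For large $C$, a regularized maximum of $u$ and $C(|z|^2-3)$ equals $u$ for $|z|\leq\frac32$ and equals $C(|z|^2-3)$ near $\partial D$. So $\chi$ extends from $\{|z|\leq1\}$ to a K\"ahler form on $\R^4/5\Z^4$. We extend $\Theta$ to any volume form there. In this way $\Psi$ extends from $\overline B_1$ to the $4$-form of a coclosed $\G_2$-structure $\tilde\varphi$ on the torus $\R^7/5\Z^7$.

Consider the operator $P_\Psi$ on this torus, now defined with the metric of $\tilde\varphi$. It is elliptic and self-adjoint. Hence the space $\mathcal K$ of exact $2$-forms $\kappa$ with $\kappa\wedge\Psi=0$ is finite-dimensional. Moreover, if $\beta$ is a $5$-form with $\int\kappa\wedge\beta=0$ for all $\kappa\in\mathcal K$, we can solve $P_\Psi(h,f)=(*d\beta,0)$. The function $f$ is then harmonic, so constant, and $dh\wedge\Psi=d\beta$.

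Each $\kappa\in\mathcal K$ satisfies $*\kappa=-\kappa\wedge\tilde\varphi$, so $|d\kappa|+|d^*\kappa|\leq C|\kappa|$. By unique continuation \cite{AKS}, no non-zero $\kappa\in\mathcal K$ vanishes on an open set. We can therefore arrange the conditions on $\beta$ by adding a form from a fixed finite-dimensional space of smooth $5$-forms supported outside $\overline B_1$.

Let $Z$ be the space of closed $6$-forms in $C^{1,\alpha}(\overline B_1)$. Each $\gamma\in Z$ has a primitive $\beta\in C^{2,\alpha}(\overline B_1)$ depending linearly and boundedly on $\gamma$ \cite[Chapter 8]{CDK}, and we extend $\beta$ to the torus. The argument above then gives a bounded linear map $R:Z\to C^{2,\alpha}(\overline B_1)$ with $d(R\gamma)\wedge\Psi=\gamma$.

For a closed $4$-form $\psi$ in $C^{1,\alpha}$, the map
\[
\gamma\longmapsto(\hat F+dR\gamma)\wedge\psi-\tfrac16(\hat F+dR\gamma)^3
\]
sends $Z$ to $Z$. When $\psi=\psi_0$ it vanishes at $\gamma=0$, and its derivative there is the identity. The implicit function theorem gives the required solutions, and they are smooth in $B_1$ by Corollary \ref{cor:partial}.
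\end{proof}

\begin{corollary}\label{cor:curved}
Theorem \ref{thm:C} holds.
\end{corollary}

\begin{proof}
Use normal coordinates at $x$ in which $\varphi(x)=\varphi_0$. Take $\hat F$ from Corollary \ref{cor:flat}, with $\varepsilon/2$ in place of $\varepsilon$. For small $r$, Lemma \ref{lem:perturb} gives a solution for $\varphi^{(r)}$ on $B_1$ which tends to $\hat F$ uniformly as $r\to0$. Undoing the rescaling \eqref{eq:scale} gives a closed $2$-form $F$ on $B_r(x)$ with the required properties, and $iF$ is the curvature of a connection on the trivial bundle.
\end{proof}

\begin{remark}
By Corollary \ref{cor:allard}, the rescaled connections in Theorem \ref{thm:C} are unbounded in every H\"older norm and in every gauge as $\varepsilon\to0$. Small volume forces a calibrated graph to have small height, and it is this step in the proof of Allard's theorem that has no mirror.
\end{remark}

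\end{document}
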